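\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nonlinear Reservoirs, Resistivity Bounds, and the Sign of the Transverse Force on a Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu and Ao showed that, in linear Langevin dynamics, a reservoir with a scalar force correlation adds friction and leaves the transverse force unchanged. We find the optimal replacement for their resistivity formula when the reservoir is nonlinear. For any mass and any coupling strength, the resistivity due to a reservoir obeying detailed balance lies in a lens fixed by the force correlation on the clamped particle. The linear formula is one tip of the lens, and mirror symmetric reservoirs approach every point of it. This gives the exact threshold for reversing the transverse force. We also prove that two vortices with any smooth nonconstant interaction, in a suitable periodic pinning potential, can have a Hall angle arbitrarily close to minus the free one.
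\end{abstract}

\maketitle

A vortex in a clean superfluid at zero temperature feels the Magnus force. What an environment does to this force has long been disputed. Calculations of Berry's phase and of the total force correlation find it unchanged \cite{at}, while the kinetic theory of core states finds it strongly reduced \cite{kk}. There is a parallel dispute about pinning. Vinokur {\it et al.} argued that pinning changes only the friction \cite{vgfb}. Others have argued that it can reverse the Hall effect \cite{wdt}, in particular in combination with the interaction between vortices \cite{ao}, and a pinning-induced reversal has been reported in simulations \cite{nakai}.

Zhu and Ao \cite{za} examined the first dispute in a setting where exact statements are possible, the Langevin equation of a charge in a magnetic field. In their resistivity formula the friction is given by the random force correlation. If this correlation is a scalar, the transverse force keeps its bare value. Their equation is linear, so the force of the reservoir has the same statistics whether the particle is clamped or free. Pinning centers and neighboring particles do not act in this way. Here we remove the assumption of linearity.

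We write planar vectors as complex numbers and set $k_BT=1$ until further notice. The velocity $u=\dot x$ obeys
\begin{equation}
m\dot u=-zu-\int^t dt'\,\eta_1(t-t')u(t')+F(q)+K+f,\qquad z=\eta+iB .
\label{gle}
\end{equation}
The mass $m$, the instantaneous friction $\eta$ and the Lorentz or Magnus coefficient $B$ are positive, and $\theta=\arctan(B/\eta)$. The memory kernel is any finite sum $\eta_1(t)=\sum_k c_k^2e^{-\nu_kt}\cos\omega_kt$ with $\nu_k>0$. The Gaussian noise $f$ is related to $\eta$ and $\eta_1$ by the second fluctuation-dissipation theorem \cite{kubo}, and $K$ is the applied force.

The new term is the force $F=-\nabla_xU$ of a nonlinear reservoir, whose state as seen from the particle is $q$. Let $\E$ be the equilibrium average, and let $\ip{g}{h}=\frac12\E[\bar gh]$. We make three assumptions.

(i) In equilibrium $q$ has a Gibbs distribution, is independent of the velocity, and satisfies $\E[\nabla_xh]=-\E[Fh]$ for functions $h(q)$. In particular $\E F=0$.

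(ii) The reservoir is invariant under time reversal. When the particle is clamped, $q$ is a Markov process with generator $A_r-G_r$. Here $A_r$ is antisymmetric and odd under the reversal of velocities, while $G_r\ge0$ is symmetric and even. The force $F$ is even.

(iii) The smooth functions whose derivatives grow at most polynomially form a core for the generator of the whole system. This regularity condition holds for finite systems in a periodic box whose equations have smooth coefficients with bounded derivatives, because the dynamics then preserves this class.

These assumptions allow Hamiltonian reservoirs, damped reservoirs and static pinning. We call the reservoir {\it relaxational} if $A_r=0$, which is ordinary detailed balance. Brownian particles are an example. The force correlation on the clamped particle then has the integral \cite{kirkwood}
\begin{equation}
R=\lim_{\lambda\downarrow0}\frac12\int_0^\infty dt\,e^{-\lambda t}\,\E[F(t)\bar F(0)]_{\rm clamped}
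=\sup_h\frac{|\ip{F}{h}|^2}{\ip{h}{G_rh}} ,
\label{R}
\end{equation}
which lies in $(0,\infty]$ unless $F=0$. For a reservoir that is not relaxational we put $R=\infty$.

The mobility and the resistivity are defined by the first fluctuation-dissipation theorem at $K=0$,
\begin{equation}
\mu(\lambda)=\frac1{\rho(\lambda)}=\frac12\int_0^\infty dt\,e^{-\lambda t}\,\E[u(t)\bar u(0)] .
\label{mu}
\end{equation}
The dc values are the limits $\lambda\downarrow0$. With square or full rotational symmetry the drift velocity is $\mu K$. Otherwise $\mu$ is the average of the mobility tensor over directions. The Hall angle is $-\arg\mu$. We write
\begin{equation}
\rho=\rho_0+\Sigma,\qquad \rho_0=m\lambda+z+\eta_1[\lambda],\qquad \Sigma=\delta\eta+i\,\delta B ,
\label{split}
\end{equation}
where $\eta_1[\lambda]$ is the Laplace transform of $\eta_1$. The formula of Zhu and Ao gives $\rho_0$ exactly. Applied to the additional reservoir, it would give $\delta\eta=R$ and $\delta B=0$ in the dc limit.

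Several things are known beyond the linear theory. Mori's formula \cite{mori} and the recent identity of Faedi and Sharma \cite{fs} are exact, but they require correlations of the coupled motion in the field. Reversed Hall responses occur for ballistic electrons in antidot lattices \cite{fgk} and for tracers in chiral fluids \cite{fkms}. The closest rigorous results concern conducting composites, whose equations are those of one massless particle in a static potential. There the weak-field Hall coefficient keeps its sign in two dimensions \cite{bmm} and can change sign in three \cite{bm}. Kern and Milton have shown that the Hall mobility of a composite cannot exceed the largest one among its constituents \cite{km}. To our knowledge, the range of resistivities compatible with a given clamped correlation has not been determined, and a reversal by pinning has not been proved for massless Langevin vortices.

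We will establish three results.

(A) {\it Under assumptions (i)--(iii), for every $m>0$ and $\lambda>0$, and hence in every finite dc limit,}
\begin{equation}
\frac{\delta\eta^2+\delta B^2}{R}+\frac{\eta}{B}\,|\delta B|\;\le\;\delta\eta .
\label{lens}
\end{equation}
For finite $R$ this region is a lens, bounded by two circular arcs that join $\Sigma=0$ to $\Sigma=R$.

(B) {\it Fix any finite positive $m,\eta,B,R$, and take $\eta_1=0$. The dc values of $\Sigma$ produced by relaxational reservoirs with this $R$ are dense in the lens. A single neutral Brownian partner with square and mirror symmetry is enough.}

(C) {\it Consider two identical massless vortices in a periodic square, with any smooth, even, nonconstant pair potential. Given $\varepsilon>0$, at every sufficiently low temperature there is a smooth pinning potential for which the Hall angle is less than $-\theta+\varepsilon$. It is never less than $-\theta$.}

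We begin with (A). The proof combines Mori's projection and a variational estimate of the Kipnis--Varadhan type \cite{klo} with a separation into parts even and odd in the velocities. Represent the memory by a force $\sum_kc_ky_k$, where
\[
\dot y_k=-c_ku-\nu_ky_k+\omega_ky_k'+{\rm noise},\qquad
\dot y_k'=-\omega_ky_k-\nu_ky_k'+{\rm noise}.
\]
The full generator is $L=L_0+A_1+A_r-G_r$. Here $L_0$ generates the linear motion of $u,y_k,y_k'$, and $A_1=u\cdot\nabla_x+m^{-1}F\cdot\nabla_u$ is antisymmetric by (i).

Let $\Theta$ be the linear operator that reverses $u$, the $y'_k$ and the velocities of the reservoir. It does not reverse $B$. We split $L=A-G$, with $G=G_u+G_y+G_r$. The operator $G_y\ge0$ is the symmetric one describing the damping and noise of the oscillators. The operator $G_u$ contains the friction $\eta$, its noise {\it and the Lorentz force}. Then $G$ commutes with $\Theta$, while $A$ is antisymmetric and anticommutes with $\Theta$. A Gaussian integration by parts gives
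\[
\ip{h}{G_uh}=\frac{2}{m^2}\left(z\,\|\partial_uh\|^2+\bar z\,\|\partial_{\bar u}h\|^2\right).
\]
This number lies in the closed convex cone $S=\{az+b\bar z:\ a,b\ge0\}$, which is the sector $|\arg|\le\theta$. Hence $\Gamma(h)=\ip{h}{(\lambda+G)h}$ satisfies $\Gamma(h)-\ip{h}{G_rh}\in S$.

Let $h_e$ and $h_o$ be the even and odd parts of a smooth function $h$ under $\Theta$. Then
\begin{align*}
\ip{h_e}{(\lambda-L)h}&=\Gamma(h_e)-\ip{h_e}{Ah_o},\\
\overline{\ip{h_o}{(\lambda-L)h}}&=\overline{\Gamma(h_o)}+\ip{h_e}{Ah_o}.
\end{align*}
The operator $A$ drops out of the sum. Since $F$ is even, Eq.~(\ref{R}) gives $|\ip{F}{h}|^2/R\le\ip{h_e}{G_rh_e}$. Since $S$ is invariant under conjugation,
\begin{equation}
\ip{h_e}{(\lambda-L)h}+\overline{\ip{h_o}{(\lambda-L)h}}-\frac{|\ip{F}{h}|^2}{R}\in S .
\label{key}
\end{equation}
The left side is continuous in the graph norm of $L$. By (iii), Eq.~(\ref{key}) therefore holds on the whole domain of $L$.

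Now put $\psi=(\lambda-L)^{-1}u$, so that $\mu=\ip{u}{\psi}$ and ${\rm Re}\,\mu\ge\lambda\|\psi\|^2>0$. Let $\cal H$ be the complex span of $u,y_k,y_k'$. It is invariant under $L_0$ and its adjoint, is annihilated by $A_r$ and $G_r$, and is orthogonal to $F$. For $g\in\cal H$ we have $A_1g=\ip{u}{g}F$, because $\|u\|^2=1/m$. Decompose $\rho\psi=g-\chi$ with $g\in\cal H$ and $\chi\perp\cal H$. Then $\ip{u}{g}=1$ and
\[
(\lambda-L_0)g-F-(\lambda-L)\chi=\rho u .
\]
By the antisymmetry of $A_1$, the projection of $L\chi$ on $\cal H$ is $-\ip{F}{\chi}u$. The projection of the last equation is thus $(\lambda-L_0)g=(\rho+\ip{F}{\chi})u$. The linear theory gives $\ip{u}{(\lambda-L_0)^{-1}u}=1/\rho_0$, so $\rho+\ip{F}{\chi}=\rho_0$. We obtain
\begin{equation}
\Sigma=-\ip{F}{\chi},\qquad (\lambda-L)\chi=-F-\Sigma u .
\end{equation}
Insert $h=\chi$ in Eq.~(\ref{key}). The first term equals $\bar\Sigma$. The second vanishes, since $F$ is even and $\chi_o\perp u$. Therefore
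\begin{equation}
\bar\Sigma-|\Sigma|^2/R\in S ,
\label{sector}
\end{equation}
which is Eq.~(\ref{lens}). This proves (A). The same proof covers the collective mobility of $N$ identical interacting particles. One replaces each of $u,y_k,y_k',F$ by $N^{-1/2}$ times its sum over the particles.

Next we prove (B). We first solve a model in the limit of zero mass, and then restore the mass. The reservoir is one partner at the position $Y$, and $q$ is the separation $\zeta=x-Y=re^{i\varphi}$ on a square torus. The equilibrium density is $w=e^{-U(\zeta)}$. The partner has a symmetric positive mobility matrix $M(\zeta)$, so that $G_r=-w^{-1}\nabla\cdot wM\nabla$. With $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$, define
\begin{align*}
{\cal E}(h,g)&=\tfrac12\E[\nabla\bar h\cdot M\nabla g],\qquad
\ell(h)=\E\big[\,\overline{\partial h}\,\big]=-\ip{h}{F},\\
Q(h,g)&={\cal E}(h,g)+\frac1z\,\E\big[\,\overline{\partial h}\,(\partial g-\E\partial g)\big]
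+\frac1{\bar z}\,\E\big[\,\overline{\bar\partial h}\;\bar\partial g\big].
\end{align*}
Write $\|h\|_{\cal E}^2={\cal E}(h,h)$. Then $R=\sup|\ell(h)|^2/\|h\|^2_{\cal E}$ and ${\rm Re}\,Q(h,h)\ge\|h\|^2_{\cal E}$. By the Lax--Milgram theorem there is a function $\chi_0$, unique up to a constant, such that
\begin{equation}
Q(h,\chi_0)=\ell(h)\quad\mbox{for all }h .
\label{cell}
\end{equation}
We set $\Sigma_0=\E\partial\chi_0$. It will turn out to be the limit of $\Sigma$ as $m\to0$.

Choose $0<p<1$ and $s>0$ with $s\ne1$. Put $\kappa=p/R$, where $R$ is the prescribed value, and let the torus have side $4\max(1,s)$. Let $\Omega_1$ be the annulus between $r=1$ and $r=s$. Of the two remaining regions, let $\Omega_0$ border on $r=1$ and $\Omega_2$ on $r=s$. For small $\epsilon$, take $w$ constant in each region, with the following data:
\begin{equation}
\begin{array}{c|c|c}
 & \mbox{probability} & M\\ \hline
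\Omega_0 & 1-p-\epsilon & 1/\epsilon\\
\Omega_1 & p & \ \mbox{radial } \kappa s/(r+r^{-1}),\ \mbox{tangential }\epsilon\\
\Omega_2 & \epsilon & 1
\end{array}
\end{equation}
Define $\phi=0$ in $\Omega_0$ and
\[
\phi=\zeta-1/\bar\zeta=(r-r^{-1})e^{i\varphi}\quad\mbox{in }\Omega_1 ,
\]
and continue it into $\Omega_2$ as a fixed Lipschitz function. In the annulus $\partial\phi=1$ and $\bar\partial\phi=\bar\zeta^{-2}$. For $s<1$ this construction is modeled on the coated disc of Hashin and Shtrikman \cite{hs}. For $s>1$ the coated disc is turned inside out, which a moving partner permits.

Let $\simeq$ denote equality up to $C\sqrt\epsilon\,\|h\|_{\cal E}$, with $C$ independent of $h$ and $\epsilon$. The table gives $\|\nabla h\|_{L^2(\Omega_0)}\simeq0$, and $\epsilon\|\nabla h\|_{L^2}\simeq0$ on the whole torus. We may therefore drop $\Omega_0$, $\Omega_2$ and the tangential mobility from the integrals below. Put $I_r=\int_0^{2\pi}\bar h(r,\varphi)e^{i\varphi}d\varphi$. Green's formula in $\Omega_0$ gives $I_1=\pm2\int_{\Omega_0}\bar\partial\bar h\simeq0$. With $k=p/[2\pi(s^2-1)]$, integration over the annulus gives
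\begin{align*}
\ell(h)\simeq\E\big[\,\overline{\partial h}\,\partial\phi\big]&\simeq k\,(sI_s-I_1),\\
\E\big[\,\overline{\bar\partial h}\;\bar\partial\phi\big]&\simeq k\,(s^{-1}I_s-I_1)\simeq s^{-2}\ell(h),\\
{\cal E}(h,\phi)&\simeq k\kappa s\,(I_s-I_1)\simeq\kappa\,\ell(h).
\end{align*}
In addition, $\E\partial\phi=p+O(\epsilon)$ and $\|\phi\|_{\cal E}^2=\kappa p+O(\epsilon)$. The third line shows that the clamped integral of this reservoir tends to $\lim\|\phi\|^2_{\cal E}/\kappa^2=R$. In particular $\ell$ is bounded uniformly in $\epsilon$. The three lines together give
\[
Q(h,\phi)\simeq c\,\ell(h),\qquad c=\kappa+\frac{1-p}{z}+\frac1{s^2\bar z}.
\]
For $h=\chi_0-\phi/c$ we get $Q(h,h)\simeq0$, and hence $\|h\|_{\cal E}=O(\sqrt\epsilon)$. Thus $\Sigma_0\to p/c$, or
\begin{equation}
\frac1{\Sigma_0}\;\longrightarrow\;\frac1R+\frac{1-p}{p}\,\frac1z+\frac1{ps^2}\,\frac1{\bar z}.
\label{family}
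\end{equation}
According to Eq.~(\ref{sector}), the interior of the lens is the set $1/\Sigma=1/R+a/z+b/\bar z$ with $a,b>0$. Equation~(\ref{family}) covers all of it except the curve $s=1$.

The discontinuities of $w$ and $M$ are inessential. At fixed $\epsilon$, convolve both with a narrow radial bump function. The smoothed coefficients keep the square and mirror symmetries, stay uniformly bounded and positive, and converge almost everywhere. By dominated convergence, the old $\chi_0$ solves the new Eq.~(\ref{cell}) up to an error whose norm tends to zero. Coercivity then makes $\Sigma_0$ converge. The same argument with $\cal E$ in place of $Q$ applies to the clamped integral. Finally we multiply $M$ by a constant close to one, which makes that integral exactly $R$ and changes $\Sigma_0$ arbitrarily little.

To restore the mass, fix such a smooth reservoir. By elliptic regularity $\chi_0$ is smooth, and Eq.~(\ref{cell}) reads
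\begin{equation}
\Big(\frac Fz\,\partial+\frac{\bar F}{\bar z}\,\bar\partial+\frac{\eta}{|z|^2}\nabla^2-G_r\Big)\chi_0=\Big(1+\frac{\Sigma_0}z\Big)F .
\label{strong}
\end{equation}
By Eq.~(\ref{gle}), the guiding center $x+mu/z$ has the velocity $(F+f)/z$. Hence $L$, acting on $\chi_0(\zeta+mu/z)$, gives the left side of Eq.~(\ref{strong}) with the derivatives of $\chi_0$ evaluated at the shifted point. The shift changes them by $O(m|u|)$. Since $L(mu)=F-zu$, the function
\[
\Psi=(1+\Sigma_0/z)\,mu-\chi_0(\zeta+mu/z)
\]
satisfies
\begin{equation}
-L\Psi=(z+\Sigma_0)u+\varrho,\qquad \E\varrho=0,\qquad\|\varrho\|=O(\sqrt m).
\label{resid}
\end{equation}
A Gaussian integration by parts gives $\ip{u}{\Psi}=m^{-1}\E[\partial_u\Psi]=1+O(\sqrt m)$.

On functions of zero mean, the symmetric part of $-L$ is bounded below by the smaller of $\eta/m$ and the spectral gap of $G_r$. So $L^{-1}$ exists there and stays bounded as $m\to0$. In particular the dc mobility exists. For $h=(-L)^{-1}\varrho$, the relation $-mL^\dagger u=\bar zu+F$ gives
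\[
z\ip{u}{h}=m\ip{u}{\varrho}-\ip{F}{h}=O(\sqrt m).
\]
Applying $(-L)^{-1}$ to Eq.~(\ref{resid}) and pairing with $u$, we find $(z+\Sigma_0)\mu=1+O(\sqrt m)$. Thus $\Sigma\to\Sigma_0$.

Now enlarge the torus by a factor $\Lambda$, and use $U(\zeta/\Lambda)$ and $M(\zeta/\Lambda)$. Rescale lengths by $\Lambda$ and times by $\Lambda^2$. This leaves $R$ and the dc mobility invariant, and returns the original reservoir with the mass $m/\Lambda^2$. For the prescribed mass, $\Sigma$ therefore tends to $\Sigma_0$ as $\Lambda\to\infty$. This proves (B).

The two results determine how far the transverse force can change. Maximizing $|\delta B|$ in Eq.~(\ref{lens}), or dropping its first term, gives the optimal bounds
\begin{equation}
|\delta B|\le\frac R2\tan\frac\theta2,\qquad\qquad \frac{|\delta B|}{B}\le\frac{\delta\eta}{\eta}.
\label{cor}
\end{equation}
The second holds for every reservoir satisfying (i)--(iii), and for any number of pinned, interacting vortices. To cancel the Magnus force, such an environment must add a friction at least equal to $\eta$. The first shows that a relaxational reservoir with $B+\delta B<0$ exists if and only if
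\begin{equation}
R>2\left(\eta+\sqrt{\eta^2+B^2}\right).
\label{threshold}
\end{equation}
Equation~(\ref{lens}) also shows that $\delta\eta\le R$, and that $\delta\eta=R$ forces $\delta B=0$. Whenever the linear formula gives the friction of a relaxational reservoir correctly, it gives the transverse force correctly too.

We turn to (C), where the only ingredients are pinning and a pair interaction. We restore the temperature $T$, with $k_B=1$. On the torus $\mathbb R^2/\mathbb Z^2$ the vortices obey
\begin{equation}
z\dot x_j=-\nabla_jU+K+f_j,\qquad U=V(x_1)+V(x_2)+W(x_1-x_2),
\end{equation}
with independent thermal white noises $f_j$. Let $\hat\mu_0$ be the real matrix of multiplication by $1/z$, acting on each vortex. Let $\hat\mu$ be the matrix that gives the mean velocity per unit $K$. We will make a positive multiple of $\hat\mu$ arbitrarily close to the transpose $\hat\mu_0^{T}$, which is the free mobility in the field $-B$.

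Take $w\propto e^{-U/T}$ and $Z=\int w$. Call $\Phi_e$ admissible for the vector $e$ if $\Phi_e-e\cdot(x_1+x_2)$ is periodic. Linearizing the stationary Fokker--Planck equation in $K=e$ gives the probability current $Z^{-1}w\hat\mu_0\nabla\Phi_e^*$. Here $\Phi_e^*$ is the admissible function that makes this current divergence free. For any admissible $\Phi_{e'}$ we therefore have
\begin{equation}
2Z\,e'\cdot\hat\mu e=\int w\,\nabla\Phi_{e'}\cdot\hat\mu_0\nabla\Phi_e^* .
\label{hom}
\end{equation}
With $\Phi=\Phi^*_{(1,0)}-i\Phi^*_{(0,1)}$ this gives $4Z\mu=\int w\nabla\bar\Phi\cdot\hat\mu_0\nabla\Phi$. The matrix $\hat\mu_0$ is normal, with eigenvalues $1/z$ and $1/\bar z$. Hence $\mu\in S$, which is the last statement of (C).

We also need an error estimate. Let $\Phi_e$ be admissible, let $J$ be periodic and divergence free, and put ${\cal D}=\int w^{-1}|J-w\hat\mu_0\nabla\Phi_e|^2$. The periodic function $h=\Phi_e^*-\Phi_e$ satisfies
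\[
\frac{\eta}{|z|^2}\int w|\nabla h|^2=\int\nabla h\cdot(J-w\hat\mu_0\nabla\Phi_e).
\]
Two applications of the Schwarz inequality then give
\begin{equation}
\Big|2Z\,e'\cdot\hat\mu e-\int w\nabla\Phi_{e'}\cdot\hat\mu_0\nabla\Phi_e\Big|
\le\frac{|z|}{\eta}\Big({\cal D}\int w|\nabla\Phi_{e'}|^2\Big)^{1/2}.
\label{error}
\end{equation}

The pinning potential will work as a gear. The slowest step of the transport is the passage of one vortex across a small plate, where it has the ordinary Hall deflection. A clockwise walk of this vortex around the plate is locked to a large counterclockwise walk of the other vortex. Reversing a Hall voltage by rearranging the leads of a plate is the idea behind three-dimensional Hall metamaterials \cite{bm,kmkw}. Here the second vortex does the work of the third dimension.

The first step is to show that any nonconstant $W$ lets one vortex control the other selectively. Choose $d\notin\mathbb Z^2$ and a unit vector $e_0$ such that $g(t)=W(d+te_0)$ has $g''(0)\neq0$. Put $\sigma={\rm sgn}\,g''(0)$, and let $v'(t)=g'(\sigma t-t)$. For small $t$ and $t'$,
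\[
\frac{\partial}{\partial t'}\big[v(t')+g(\sigma t-t')\big]=g'(\sigma t'-t')-g'(\sigma t-t')
\]
has the sign of $t'-t$. The bracket thus has a strict minimum at $t'=t$. Given finitely many labels $b$, choose distinct small numbers $t_b$, and set $p_b=t_be_0$ and $v_b=v(t_b)$. By continuity there are small discs $D_b$ around $d+\sigma t_be_0$, away from all the points $p_{b'}$, and a number $\Delta>0$ such that
\begin{equation}
v_{b'}+W(x-p_{b'})\ge v_b+W(x-p_b)+4\Delta\qquad(x\in D_b,\ b'\ne b).
\label{select}
\end{equation}

The second step is to draw a graph without crossings on the torus. Each edge is assigned a vertex, which we call its key. Fix a large integer $n$. Let $\gamma_j$, with $j$ taken modulo $8n$, be the points of $\frac12\mathbb Z^2$ on the boundary of $[0,n]^2$ in counterclockwise order. The graph has two components.

The {\it track} has as vertices the four classes $[\gamma]$ of $\frac12\mathbb Z^2$ modulo $\mathbb Z^2$. For each $j$ it has an edge along the projection of the segment from $\gamma_j$ to $\gamma_{j+1}$. Edges along the same segment are drawn side by side.

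The {\it wheel} lies inside one of the four squares of the track. It is a ring of vertices $a_j$ in clockwise order, with spokes from a central hub to those $a_j$ for which $\gamma_j\in\mathbb Z^2$.

The key of the $j$th track edge is $a_j$. The key of the ring edge $a_ja_{j+1}$ is $[\gamma_{j+1}]$. The hub with its spokes has the key $o=[0]$.

Use the vertices $a_j$ and $[\gamma]$ as the labels $b$. An isotopy of the torus can carry any finite list of distinct points to any other. We may therefore deform the graph, and its lift to the plane, so that each vertex $b$ is at $p_b$, the hub is in $D_o$, and the midpoint of each track or ring edge is in the disc of its key.

Now thicken the graph into closed polygons. Each midpoint becomes a {\it door}, contained in the disc of its key. The hub becomes a square {\it plate} $P\subset D_o$. Each vertex, with its half-edges and its spoke, becomes a {\it room}. The rooms are mutually disjoint, and each door touches only the two rooms it joins. Let $\xi$ be an orientation reversing similarity from $P$ onto $[0,n]^2$. The spoke of $a_j$ is attached along the {\it contact} $\{x\in\partial P:|\xi(x)-\gamma_j|\le\frac14\}$. No crossings arise, because the $a_j$ run clockwise. The {\it trap} of room $b$ is the disc of radius $T^2$ around $p_b$. Only the traps depend on $T$.

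We define
\begin{equation}
V(x)=\begin{cases}
v_b & \mbox{in trap } b,\\
E & \mbox{in the rest of the rooms},\\
2E-2\Delta-v_b-W(x-p_b) & \mbox{in a door with key } b,\\
2E-v_o-W(x-p_o) & \mbox{in the plate},\\
3E & \mbox{elsewhere},
\end{cases}
\end{equation}
and put $\tilde U=U-2E$ and $w=e^{-\tilde U/T}/(\pi T^4)$. Take the constant $E$ large and then $T$ small. Equation~(\ref{select}) gives the following, for either order of the two vortices:

(a) $\tilde U\le-\Delta$ on a room times a trap, and on a door times the trap of its key.

(b) $\tilde U=O(T^2)$ on the plate times trap $o$.

(c) $\tilde U\ge\Delta$ everywhere else, except possibly on products of two rooms.

The third step is to construct trial functions $\Phi_e=e\cdot\Phi$, with a vector-valued $\Phi$. By a {\it cell} we mean a product of two rooms, or a product of a door or the plate with the room of its key, in either order. In the covering space, fix one copy of the wheel and label the lifted track rooms by $\frac12\mathbb Z^2$. The pairs of rooms
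\begin{equation}
\cdots\to(a_j,\gamma_j)\to(a_j,\gamma_{j+1})\to(a_{j+1},\gamma_{j+1})\to\cdots
\label{chain}
\end{equation}
and the door cells between them form a closed chain. Every door cell occurs in it once, up to translation and exchange of the vortices. No two of its cells are related by these operations, since $[\gamma_j]\ne[\gamma_{j+1}]$. We may thus put $\Phi=0$ on the chain, and $\Phi=k_1+k_2$ on its translate by $(k_1,k_2)\in\mathbb Z^2\times\mathbb Z^2$. In particular $\Phi=-\gamma_j$ on $(a_j,0)$ whenever $\gamma_j\in\mathbb Z^2$.

On the plate times room $0$, put $\Phi=-\tilde\xi(x_1)$. Here $\tilde\xi$ is a piecewise affine modification of $\xi$ that equals $\gamma_j$ on the $j$th contact. In the coordinates $\xi$, it can be chosen to differ from $\xi$ only in a boundary layer of unit width, with a gradient bounded independently of $n$. Dirichlet integrals are invariant under similarities, so
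\[
\int_P|\nabla(\tilde\xi-\xi)|^2=O(n).
\]
Extend these definitions by translation and exchange, and give the remaining pairs of rooms any constant values that obey the translation rule. Distinct cells meet only within products of rooms, where the values agree. Thus $\Phi-x_1-x_2$ is continuous and piecewise affine on a compact polyhedron in the torus. We extend it to a Lipschitz function on the whole torus. The result does not depend on $T$.

The fourth step is to construct the trial current for a unit vector $e$. In the plate, the constant field $j_0=-\hat\mu_0\nabla(e\cdot\xi)$ has a linear stream function. Modify this function in the same boundary layer so that it is constant on each gap between contacts. We obtain a bounded divergence-free field $\tilde\jmath$, with $\int_P|\tilde\jmath-j_0|^2=O(n)$, whose flux leaves only through the contacts. Let $\delta_b$ be the uniform probability density on trap $b$, and put $J=(\tilde\jmath(x_1)\delta_o(x_2),0)$ for $x_1\in P$.

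The fluxes through the contacts sum to zero, and we close the circuit through the chain. A Neumann problem in room $a_j$ gives a field that carries the flux from the contact to a multiple of $\delta_{a_j}$. A Neumann problem in the union of a door and its two rooms gives a field that carries unit flux from one trap density to the other. These fields have $L^2$ norms $O(T^{-2})$. We multiply each by the trap density of the resting vortex, namely $\delta_o$ in the first case and that of the key in the second. In this way flux is moved from the contacts to the chain (\ref{chain}), and between the products of trap densities of its consecutive pairs. The chain is connected and the total flux is zero, so a linear combination cancels all the sources. Adding the image under exchange gives a divergence-free $J$. Outside the region (b) it is supported in the region (a), and its $L^2$ norm there is $O(T^{-4})$.

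Now let $T\to0$ at fixed $n$. In the region (a) we have $\nabla\Phi=0$, and $w^{-1}$ is exponentially small. Outside (a) and (b) we have $J=0$, and by (c) the weight $w$ is exponentially small wherever $\nabla\Phi\ne0$. Only the two copies of (b) contribute in the limit, and there $w=\delta_o\,[1+O(T)]$. For unit vectors $e$ and $e'$ we find
\begin{gather*}
{\cal D}\to O(n),\qquad \int w|\nabla\Phi_{e'}|^2\to2n^2+O(n),\\
\int w\nabla\Phi_{e'}\cdot\hat\mu_0\nabla\Phi_e\to2n^2\,e'\cdot\hat\mu_0^Te+O(n),
\end{gather*}
with constants depending only on $z$. The transpose appears because conjugation by a reflection turns $\hat\mu_0$ into $\hat\mu_0^T$. Equation~(\ref{error}) gives
\begin{equation}
\limsup_{T\to0}\Big\|\frac{Z}{n^2}\,\hat\mu-\hat\mu_0^T\Big\|=O(n^{-1/2}).
\label{reverse}
\end{equation}
We choose $n$ large, then $T$ small, and then smooth $V$ by the argument used for (B). This proves (C). If this $V$ is kept fixed and the temperature is raised, $\hat\mu$ varies continuously and tends to $\hat\mu_0$. The same system then passes through every Hall angle between $-\theta+\varepsilon$ and $\theta$.

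We can now compare these exact results with the relaxation time approximation. The kinetic theory of core states \cite{kk} gives
\begin{equation}
\rho=B\,\frac{\omega_0\tau+i(\omega_0\tau)^2}{1+(\omega_0\tau)^2},
\label{kk}
\end{equation}
where $\omega_0$ is the level spacing and $\tau$ the relaxation time. Zhu and Ao showed that inserting a relaxation time into the total force correlation of the linear model produces a spurious reduction of this form. Their objection to that procedure stands. The form itself, however, is no evidence of an error. At $\eta=0$, Eq.~(\ref{kk}) is equivalent to $1/\Sigma=\omega_0\tau/B+1/\bar z$. This is the limit of Eq.~(\ref{family}) for $R=B/(\omega_0\tau)$, $p\to1$, $s\to1$ and $\eta\to0$. It is therefore approached by exact models whose clamped force correlation is a scalar at all times.

Finally we return to the total force correlation. The velocity correlation $C(t)=\ip{u}{e^{tL}u}$ has $C(0)=1/m$ and $C'(0^+)=-z/m^2$ for every reservoir. The total force correlation is $-m^2C''(t)$ for $t>0$, and its white noise peak adds $\eta$ to the Laplace transform. That transform is therefore
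\[
-iB+m\lambda-m^2\lambda^2\mu(\lambda).
\]
Since $|\mu|\le1/\eta$ by (A), it tends to $-iB$. This identity of Zhu and Ao thus survives the nonlinearity, even when the measured transverse force has the opposite sign. It fixes the bare coefficient $B$, and Eq.~(\ref{lens}) says how far the measured one can depart from it.

All of these results are classical and concern linear response. They do not decide what the fermions in a real vortex core do. The potentials in (B) and (C) are designed ones, and (C) concerns two vortices in a periodic cell with a thermally activated mobility. It shows that pinning and interaction suffice for a reversal, as Ao proposed \cite{ao}, though by a mechanism other than his moving vacancies. Whether a given random pinning potential produces one is a separate question.

\begin{thebibliography}{99}
\bibitem{at} P. Ao and D. J. Thouless, Phys. Rev. Lett. {\bf 70}, 2158 (1993); D. J. Thouless, P. Ao, and Q. Niu, Phys. Rev. Lett. {\bf 76}, 3758 (1996).
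\bibitem{kk} N. B. Kopnin and V. E. Kravtsov, JETP Lett. {\bf 23}, 578 (1976); M. Stone, Phys. Rev. B {\bf 54}, 13222 (1996).
\bibitem{vgfb} V. M. Vinokur, V. B. Geshkenbein, M. V. Feigel'man, and G. Blatter, Phys. Rev. Lett. {\bf 71}, 1242 (1993).
\bibitem{wdt} Z. D. Wang, J. Dong, and C. S. Ting, Phys. Rev. Lett. {\bf 72}, 3875 (1994); N. B. Kopnin and V. M. Vinokur, Phys. Rev. Lett. {\bf 83}, 4864 (1999).
\bibitem{ao} P. Ao, {\it Motion of vacancies in a pinned vortex lattice: origin of the Hall anomaly}, arXiv:cond-mat/9702058.
\bibitem{nakai} N. Nakai {\it et al.}, arXiv:0908.2864.
\bibitem{za} X.-M. Zhu and P. Ao, {\it Vortex dynamics, resistivity formula, and fluctuation-dissipation theorems}, Chin. J. Phys. {\bf 36}, 197 (1998).
\bibitem{kubo} R. Kubo, Rep. Prog. Phys. {\bf 29}, 255 (1966).
\bibitem{kirkwood} J. G. Kirkwood, J. Chem. Phys. {\bf 14}, 180 (1946).
\bibitem{mori} H. Mori, Prog. Theor. Phys. {\bf 33}, 423 (1965).
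\bibitem{fs} F. Faedi and A. Sharma, arXiv:2607.02282.
\bibitem{fgk} R. Fleischmann, T. Geisel, and R. Ketzmerick, Europhys. Lett. {\bf 25}, 219 (1994).
\bibitem{fkms} F. Faedi, E. Kalz, R. Metzler, and A. Sharma, arXiv:2602.18091, and references therein.
\bibitem{bmm} M. Briane, D. Manceau, and G. W. Milton, J. Math. Anal. Appl. {\bf 339}, 1468 (2008); for arbitrary fields see G. W. Milton, Phys. Rev. B {\bf 38}, 11296 (1988).
\bibitem{bm} M. Briane and G. W. Milton, Arch. Ration. Mech. Anal. {\bf 193}, 715 (2009).
\bibitem{km} C. Kern and G. W. Milton, arXiv:2509.01593.
\bibitem{klo} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104}, 1 (1986). For sector conditions see T. Komorowski, C. Landim, and S. Olla, {\it Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{hs} Z. Hashin and S. Shtrikman, J. Appl. Phys. {\bf 33}, 3125 (1962). Coated discs also attain the lens-shaped Bergman--Milton bounds on complex permittivities; see G. W. Milton, {\it The Theory of Composites} (Cambridge University Press, 2002).
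\bibitem{kmkw} C. Kern, G. W. Milton, M. Kadic, and M. Wegener, New J. Phys. {\bf 20}, 083034 (2018).
\end{thebibliography}

\end{document}
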